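# A short proof that isotropic $K_1$ over semilocal rings is solvable

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $K$ be a semilocal commutative ring with connected spectrum. Let $G$ be a simple group scheme over $K$, that is, a twisted form of a Chevalley–Demazure group scheme with irreducible root system. Fix opposite minimal parabolic subgroups $P^\pm=L\ltimes U^\pm$. For a $K$-algebra $R$ put
$$E(R)=\langle U^+(R),U^-(R)\rangle,\qquad K_1^G(R)=G(R)/E(R).$$
Call the two Tits indices ${}^2\mathsf E_{6,2}^{16''}$ and $\mathsf E_{8,2}^{78}$ *special*.

**Previous results.** Voronetsky [V1] proved that $K_1^G(K)$ is solvable, of bounded derived length, if $G$ has isotropic rank at least 2 and, for the special indices, $K$ contains a field. His proof realizes the classical groups as odd unitary groups. It then uses stability for linear and odd unitary $K_1$, Witt cancellation, a Cartan–Dieudonné theorem over semilocal rings, and separate computations in rank one.

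For the special indices he quotes Gille and Stavrova [GS], whose result for $\mathsf E_{8,2}^{78}$ rests on the solution of the Tits–Weiss conjecture [ACP, Th]. The companion paper [V2] follows the same method. It states the field hypothesis only for $\mathsf E_{8,2}^{78}$, and records that case as open over general semilocal rings. I know of no other proof.

**Theorem.** *Suppose that $G$ has isotropic rank at least 2.*

**(A)** *If the index of $G$ is not special, then $K_1^G(K)$ is solvable of derived length at most 3.*

**(B)** *If the index is special, then $K_1^G(K)$ is solvable of derived length at most 4. If $G$ is also simply connected, then $K_1^G(K)$ has exponent dividing 6.*

**What is new.** Sections 2–4 prove (A), and so replace the whole argument of [V1], by two short lemmas and a look at Tits' tables.

- Lemma 1 shows that it suffices to treat elements congruent to 1 modulo the Jacobson radical.
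- Lemma 2 treats such elements in all classical groups at once. It uses one conjugation and one block $LU$ decomposition per basis vector.

None of the tools from [V1] listed above is needed. Together with the quotation of [GS] made in [V1], part (A) already gives Voronetsky's theorem.

Section 5 proves (B) by an independent argument. This makes the quotation of [GS], and with it the Tits–Weiss conjecture, unnecessary. It also removes the hypothesis that $K$ contains a field.

The passage to subgroups of relative rank one goes back to Prasad and Raghunathan [PR]. Fixing basis vectors one at a time is the classical method of Witt and Dieudonné. The use of $\mathsf D_3=\mathsf A_3$ for the index $\mathsf E_{7,2}^{31}$ is taken from [V1].

## 2. Reduction to a neighbourhood of the identity

For a reductive group scheme $H$, let $\tilde H$ be the simply connected cover of its derived group. For a semilocal ring $R$ and any group scheme $H$, put
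$$H(R)_1=\ker\bigl(H(R)\to H(R/\operatorname{rad}R)\bigr).$$
Residue fields are always taken at maximal ideals.

We use four standard facts. Here $H$ is reductive over a semilocal ring $R$, with opposite parabolic subgroups $L_H\ltimes U_H^\pm$ that need not be minimal, and $E_H(R)=\langle U_H^\pm(R)\rangle$.

- **(F1)** $H(R)=E_H(R)L_H(R)$, so $E_H(R)$ is normal [SGA3, XXVI 5.1–5.2].
- **(F2)** $H(R)_1=U_H^-(R)_1\,L_H(R)_1\,U_H^+(R)_1$, because the big cell is open.
- **(F3)** The commutator map lifts to a morphism $H\times H\to\tilde H$ sending $(1,1)$ to $1$.
- **(F4)** Let $R=k$ be a field, $H$ simple, and the parabolic subgroups proper. If $k$ is infinite, then $E_H(k)$ is Zariski dense. If $k$ is finite, then $E_H(k)$ is the image of $\tilde H(k)$, so it contains all commutators ([BT, §6], [Ste, 12.4]).

The schemes $U^\pm$ are affine spaces. Hence $E(K)$ surjects onto the product of the groups $E(k)$ over the residue fields $k$ of $K$. This gives:

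- **(F5)** Let $\Omega\subset G^m$ be open and $g\in G(K)^m$. If $gE(k)^m$ meets $\Omega(k)$ for every residue field $k$, then $gE(K)^m$ meets $\Omega(K)$.

**Lemma 1.** *Suppose that the image of $G(R)_1$ in $K_1^G(R)$ is metabelian for every semilocal $K$-algebra $R$. Then $K_1^G(K)$ has derived length at most 3.*

*Proof.* Let $w=[[x_1,x_2],[x_3,x_4]]$. Let $B=K[G^4]$, and let $R$ be obtained from $B$ by inverting all $f$ with $f(1)\in K^\times$. Then $R$ is semilocal, and the tautological point $\xi\in G(R)^4$ is congruent to 1 modulo the radical. So $w(\xi)\in E(R)$.

An expression of $w(\xi)$ as a product of points of $U^\pm$ is already valid over some $B_f$ with $f(1)\in K^\times$. Specializing it, we get $w(g)\in E(K)$ for all $g\in\Omega(K)$, where $\Omega=\operatorname{Spec}B_f$ is an open neighbourhood of the identity section.

Now let $g\in[G(K),G(K)]^4$. By (F4), the set $gE(k)^4$ is dense if $k$ is infinite, and contains 1 if $k$ is finite. By (F5), $g$ is congruent modulo $E(K)^4$ to a point of $\Omega(K)$. So $w(g)\in E(K)$. ∎

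## 3. One lemma on classical groups

### Models and their forms

Let $V=V_+\oplus V_0\oplus V_-$ be a free module with $\operatorname{rk}V_+=d$ and $\operatorname{rk}V_0=md$, where $d,m\ge1$. A *model* is one of the following split groups, labelled by the three ranks.

- $GL(d,md,0)$ and $GL(d,md,d)$ are the group $GL(V)$.
- $Sp(d,md,d)$ and $SO(d,md,d)$ are $Sp(V)$ and $SO(V)$. Here $V_\pm$ are totally isotropic and dual to each other, and $V_0=(V_+\oplus V_-)^\perp$. If $V$ has odd rank, we require $d=1$.

The block triangular subgroups of a model are opposite parabolic subgroups. Their Levi subgroup is a direct product $C\times D$, where $C$ acts trivially on $V_+\oplus V_-$ and $D$ acts trivially on $V_0$.

Two kinds of model carry an outer involution $\sigma$ preserving these subgroups. For $GL(d,md,d)$ it is the inverse transpose in the antidiagonal. For even $SO$ it is conjugation by a reflection of $V_0$. Put $\Gamma=\langle\sigma\rangle$ in these cases, and $\Gamma=1$ otherwise.

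Embed the model in the algebra $A=\operatorname{End}V$. For $GL(d,md,d)$ use instead $A=\operatorname{End}V\times\operatorname{End}V$ and $g\mapsto(g,\sigma g)$, with $\sigma$ exchanging the factors. Let $e_+,e_0,e_-\in A$ be the block idempotents.

The group $\mathcal A=((C\times D)/\text{centre of the model})\rtimes\Gamma$ acts on all these data. Twisting by an $\mathcal A$-torsor gives a *form* $H\subset A^\times$ of the model, for which we keep the same letters.

The group $\mathcal A$ consists of all automorphisms of the split simply connected group that preserve both parabolic subgroups and act on the Dynkin diagram through $\Gamma$ [SGA3, XXIV 1.3]. So descent gives the following criterion.

> A simply connected group with a pair of opposite parabolic subgroups is $\tilde H$ for a form $H$ of a given model, provided that its diagram and parabolic type are those of the model and its $*$-action factors through $\Gamma$.

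### The lemma

**Lemma 2.** *Let $H$ be a form of a model over a semilocal ring $R$. Then $C(R)_1\subset E_H(R)D(R)$. Consequently*
$$[\tilde C(R)_1,\tilde C(R)]\subset E_{\tilde H}(R).$$

*Proof.* **Choice of a basis.** We first find $x_i\in e_0Ae_+$, $u_i\in U_H^+(R)$ and $v_i\in U_H^-(R)$, for $1\le i\le s$, such that
$$u_kx_i=x_i+\delta_{ik}e_+,\qquad e_0v_ke_+=-x_k,\tag{1}$$
and such that only the identity of $C(R)$ fixes all the $x_i$ under left multiplication.

Suppose that $H$ is not odd orthogonal. The projective $A$-modules $e_0A$ and $(e_+A)^m$ are isomorphic, as one sees by comparing dimensions modulo the radical. So there are $x_i\in e_0Ae_+$ and $y_i\in e_+Ae_0$ with $y_kx_i=\delta_{ik}e_+$ and $\sum x_iy_i=e_0$. Consider the block projections $U_H^+\to e_+Ae_0$ and $U_H^-\to e_0Ae_+$. They are epimorphisms whose kernels are vector groups, as is visible in the model. Hence they are surjective on $R$-points. Take for $u_k$ and $v_k$ preimages of $y_k$ and $-x_k$.

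In the odd orthogonal case, $\mathcal A$ acts on $V$ itself. So $H$ is the special orthogonal group of the sum of a hyperbolic plane and a semiregular quadratic module $V_0$. Lifting from the residue fields, write $V_0=W\perp Rz$ with $W$ free and nonsingular. Take for the $x_i$ a basis of $W$, and for $u_k,v_k$ the Eichler transformations satisfying (1). An element of $SO(V_0)$ fixing $W$ pointwise preserves $Rz$ and has determinant 1, so it is trivial.

**Induction.** By (F1), $N=E_H(R)D(R)$ is a normal subgroup of $H(R)$. Let $g\in C(R)_1$ fix $x_1,\dots,x_{k-1}$. It suffices to find $c\in C(R)_1$ that fixes $x_1,\dots,x_k$ and is congruent to $g$ modulo $N$.

Put $p=v_ku_k$. By (1),
$$px_i\in x_i+e_-A\quad(i<k),\qquad px_k\in e_++e_-A.$$
All these elements are fixed by $g$. Hence $p^{-1}gp$ fixes $x_1,\dots,x_k$. By (F2),
$$p^{-1}gp=v\,c\,\delta\,u,\qquad v\in U_H^-(R),\ \ c\in C(R)_1,\ \ \delta\in D(R),\ \ u\in U_H^+(R).$$
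For $i\le k$, multiply the equation $c\delta ux_i=v^{-1}x_i$ on the left by $e_0$. This gives $cx_i=x_i$. Since $c\equiv g$ modulo $N$, the first assertion follows.

**The consequence.** The group $H$ acts on $\tilde H$ by conjugation, and $D$ acts trivially on $\tilde C$. By the first assertion, any $a\in\tilde C(R)_1$ acts on $\tilde H$ as a product $e\delta$ with $e\in E_{\tilde H}(R)$ and $\delta\in D(R)$. For $b\in\tilde C(R)$ we get $[a,b]=[e,b]\in E_{\tilde H}(R)$. ∎

## 4. Proof of (A)

Write $\tilde L=\prod L_j\subset\tilde G$, with one factor for each $*$-orbit of components of the uncircled part of the Tits index. Call $L_j$ *good* if the image of $L_j(R)_1$ in $K_1^G(R)$ is abelian for every semilocal $K$-algebra $R$.

By (F2), $G(R)_1$ and $L(R)_1$ have the same image in $K_1^G(R)$. By (F3), commutators in $L(R)_1$ come from $\prod L_j(R)_1$. So, by Lemma 1, it suffices to show that every $L_j$ is good.

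Let $I$ be a $*$-stable set of vertices that is not adjacent to any uncircled vertex outside $I$. It defines a simply connected subgroup $G_I\subset\tilde G$, a factor of the derived group of a Levi subgroup. The groups $P^\pm$ cut out parabolic subgroups of $G_I$ whose unipotent radicals lie in $U^\pm$. If $G_I=\tilde H$ for a form $H$ of a model, then Lemma 2 shows that every $L_j\subset\tilde C$ is good. For the model $GL(d,d,0)$ this covers both factors $\mathsf A_{d-1}$, since the diagram can be read from either end.

We now go through Tits' list [T], which is valid over connected semilocal rings [PS2]. Vertices are numbered as in Bourbaki. For quasi-split groups $\tilde L=1$, and there is nothing to prove.

**Inner type $\mathsf A$.** All factors have the same type $\mathsf A_{d-1}$. Two neighbouring factors and the circled vertex between them give the model $GL(d,d,0)$.

**Other classical types.** Since the isotropic rank is at least 2, the circled vertices begin with $d$ and $2d$. Here $d$ divides the dimension of the natural representation, and $d=1$ in type $\mathsf B$.

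Take the parabolic subgroups containing $P^\pm$ that correspond to the orbit of the vertex $d$. With these, $\tilde G$ itself is $\tilde H$ for a form of $GL(d,md,d)$, $Sp(d,md,d)$ or $SO(d,md,d)$. The subgroup $\tilde C$ contains every factor except the one on the vertices $1,\dots,d-1$.

For that factor take $I=\{1,\dots,2d-1\}$, with model $GL(d,d,0)$. In outer type $\mathsf A$, add the mirror image of $I$. Then $G_I$ is a Weil restriction from a quadratic étale algebra $K'$, and we apply Lemma 2 over $R\otimes_KK'$.

**Exceptional types.** The remaining non-special indices of rank at least 2 are these.

| Index | Circled vertices | $I$ | Model |
|---|---|---|---|
| ${}^1\mathsf E_{6,2}^{16}$ | 2, 4 | $\{1,3,4,5,6\}$ | $GL(3,3,0)$ |
| ${}^2\mathsf E_{6,2}^{16'}$ | 1, 2, 6 | $\{1,3,4,5,6\}$ | $GL(1,4,1)$ |
| $\mathsf E_{7,4}^{9}$ | 1, 3, 4, 6 | $\{2,4,5\}$ and $\{5,6,7\}$ | $GL(2,2,0)$ |
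| $\mathsf E_{8,2}^{66}$ | 1, 8 | $\{2,\dots,8\}$ | $SO(1,12,1)$ |
| ${}^1\mathsf E_{6,2}^{28}$, $\mathsf E_{7,3}^{28}$, $\mathsf E_{8,4}^{28}$ | all but 2, 3, 4, 5 | $\{1,\dots,5\}$ | $SO(1,8,1)$ |
| $\mathsf E_{7,2}^{31}$ | 1, 6 | $\{1,\dots,5\}$ | $SO(1,8,1)$ |

The table covers every factor except the $\mathsf A_1$ at vertex 7 of $\mathsf E_{7,2}^{31}$. For this factor take $I=\{2,\dots,7\}$. Then $G_I=\tilde H$ for an inner form $H$ of $SO(2,8,2)$, and our factor is $\tilde D$.

Choose $x\in e_0Ae_+$ which, étale locally, embeds $V_+$ as a nonsingular plane in $V_0$. This is an open condition on an affine space, so it suffices to satisfy it over each residue field. Over an infinite field this is possible by density. Over a finite field the form is split by Lang's theorem, and we take a hyperbolic plane.

The subgroup $SO(V_+\oplus xV_+\oplus V_-)$ descends to a subgroup $H'\subset H$ of type $\mathsf D_3=\mathsf A_3$. Its block triangular subgroups are parabolic, and $\tilde D$ corresponds to the middle vertex of $\mathsf A_3$. So $\tilde H'$ belongs to the model $GL(1,2,1)$, with our factor in the role of $\tilde C$. The homomorphism $\tilde H'\to\tilde H$ takes the unipotent radicals into $U^\pm$. By Lemma 2, this last factor is good. ∎

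## 5. The special indices: proof of (B)

Groups of exponent 6 are locally finite [H], and the finite ones have 2-length and 3-length at most 1 [HH]. Groups of exponent 2 are abelian, and groups of exponent 3 are metabelian. So for a finite group $Q$ of exponent 6, both $Q/O_2(Q)$ and $Q/O_3(Q)$ have derived length at most 3. Hence every group of exponent 6 has derived length at most 3.

By (F3), it therefore suffices to prove that **$K_1^G(K)$ has exponent dividing 6 when $G$ is simply connected**. We assume from now on that $G$ is simply connected with special index. We shall show that every sixth power is congruent to a norm of a coroot, and that such norms are elementary.

We use three general properties of $K_1=K_1^G$ in isotropic rank at least 2. They hold for all $K$-algebras.

- **(S1)** $E(B)$ is normal in $G(B)$. It contains the $B$-points of the unipotent radical of every fibrewise proper parabolic subgroup of $G_B$ [PS1, Theorem 1].
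- **(S2)** Let $B\subset\hat B$, and let $f\in B$ be a non-zero-divisor of $\hat B$ with $B/fB=\hat B/f\hat B$. Then classes in $K_1(B_f)$ and $K_1(\hat B)$ that agree in $K_1(\hat B_f)$ come from one class in $K_1(B)$ [Sta, §3].
- **(S3)** Classes in $K_1(K[t])$ and $K_1(K[t^{-1}])$ that agree in $K_1(K[t^{\pm1}])$ come from one class in $K_1(K)$ [Sta, Theorem 1.1].

### Norms of coroots

The proof of the next lemma is modelled on Gille's comparison of Whitehead groups with $R$-equivalence over fields [Gi].

**Lemma 3.** *Let $T\subset L$ be a maximal torus, $K'$ a finite étale $K$-algebra, and $\gamma$ a root of $(L_{K'},T_{K'})$. Then $N_{K'/K}(\gamma^\vee(x))\in E(K)$ for all $x\in K'^\times$.*

*Proof.* First suppose that $K'=K[x]\cong K[t]/(f)$ with $f$ monic. Write $\phi=N_{K'/K}\circ\gamma^\vee$ and put $g=\phi(x-t)\in T(K[t]_f)$.

Let $\hat B$ be the $f$-adic completion of $K[t]$. By Hensel's lemma, the polynomial $f$ has a root $\xi\in\hat B$ congruent to $t$. This splits $K'\otimes\hat B$ as $\hat B\times B'$, with $x-t$ invertible in $B'$. Hence $g\in\gamma^\vee(\xi-t)\,T(\hat B)$. The element $\gamma^\vee(\xi-t)$ is a product of root elements for $\pm\gamma$, so it lies in $E(\hat B_f)$ by (S1). By (S2), the class of $g$ extends to some $h\in K_1(K[t])$.

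The restriction of $\phi$ to $\mathbb G_m$ is a cocharacter of the anisotropic group $\tilde L$, so it is trivial. Thus over $K((t^{-1}))$ we have $g=\phi(1-x/t)\in T(K[[t^{-1}]])$. By (S2), some class in $K_1(K[t^{-1}])$ agrees with this element over $K[[t^{-1}]]$ and with $h$ over $K[t^{\pm1}]$. By (S3), this class and $h$ are the same constant. Evaluating at $t=0$ and at $t^{-1}=0$ gives $\phi(x)\in E(K)$.

In general, choose a monic $p\in K'[t]$ of large even degree $d$ such that $p(0)=x$ and $f=N_{K'/K}(p)$ is separable. Then $K''=K'[t]/(p)=K[t]/(f)$, and $x$ is the norm from $K''$ of the generator $t$. So the first case, applied to $K''$, gives the result.

It suffices to find $p$ over each residue field $k$. If $k$ is infinite, a general $p$ works. If $k$ is finite, treat the field factors $\mathbb F_q$ of $K'\otimes k$ in turn. For each, take the minimal polynomial of an element of $\mathbb F_{q^d}$ that has norm $x$, lies in no proper subfield, and is not $k$-conjugate to an earlier choice. At least $q^{d-1}$ elements have norm $x$, and at most $2q^{d/2}+d\dim_k(K'\otimes k)$ are excluded. ∎

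### A regular representative

Let $X\subset G$ be the scheme of elements that exchange $P^+$ and $P^-$ by conjugation. It is an $L$-torsor, and $U^+XU^+$ is the open Bruhat cell. For $n\in X$ we have $n^2\in L$.

Let $w_0$ and $w_{0,L}$ be the longest elements of the Weyl groups of $G$ and $L$. Then $X$ corresponds to the involution $\tau=w_0w_{0,L}$, which acts as $-1$ on the central torus of $L$. For $\mathsf E_{8,2}^{78}$, the group $\tilde L$ has type $\mathsf E_6$, and $\tau$ acts on it by the diagram involution. For ${}^2\mathsf E_{6,2}^{16''}$, it has type $2\mathsf A_2$, and $\tau$ exchanges the two components.

**Lemma 4.** *Every class in $K_1(K)$ contains an element $n\in X(K)$ such that $n^2$ is regular semisimple in every fibre of $L$.*

*Proof.* The condition defines an open subscheme $X^\circ\subset X$. By (F4) and (F5), applied to $U^+X^\circ U^+$, it suffices to show that $X^\circ(k)\ne\emptyset$ when the field $k$ is finite or algebraically closed.

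Choose a Galois-invariant pinning of $G_k$ for which $P^+$ and $L$ are standard. The Tits lift $w\in X(k)$ of $\tau$ acts on $\tilde L$ as a pinned involution [Sp, 9.3.5]. Its fixed group $F$ is $\mathsf F_4$, $SL_3$ or $SU_3$, and the roots of $L$ restrict to roots of $F$. For $a\in F(k)$ we have $(aw)^2=a^2w^2$, with $w^2$ central in $L$. So we need $a^2$ to be regular semisimple in $F$.

Such an $a$ clearly exists if $k$ is algebraically closed. For $k=\mathbb F_q$ we give a regular semisimple element $a$ of odd order.

- In $SL_3$ or $SU_3$, take a generator of the cyclic torus of order $q^2+q+1$ or $q^2-q+1$ respectively. In $SU_3(\mathbb F_2)$ take instead $\operatorname{diag}(1,\omega,\omega^2)$, with $\omega$ of order 3.
- In $\mathsf F_4$, take any $a\ne1$ in the Coxeter torus, whose order $q^4-q^2+1$ is prime to 6. The set of roots trivial on $a$ is stable under the Coxeter element, which acts irreducibly over $\mathbb Q$. If this set were nonempty, it would span a sublattice of finite index in the character lattice. That index is divisible only by the bad primes 2 and 3, which forces $a=1$. ∎

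### The sixth power

Let $n$ be as in Lemma 4. We show that $n^6\in E(K)$.

The element $n^2$ lies in a unique maximal torus $T\subset L$ [SGA3, XIII 3.2]. So $n$ normalizes $T$ and acts on it as an involution. This involution sends no root $\gamma$ of $L$ to $-\gamma$. Otherwise $n$ would act on the corresponding $PGL_2$ as an element of order 2, giving $\gamma(n^2)=1$. Hence it preserves a Weyl chamber of $L$, and for that choice of chamber it equals $\tau$.

Let $M$ be the centralizer in $G$ of the subtorus $(1+\tau)T$. It contains $n$ and $T$. Its roots are the roots negated by $\tau$. In both cases they form a system $\mathsf D_4$ spanning the $(-1)$-eigenspace. So the derived group $M'$ is simply connected of type $\mathsf D_4$. Étale locally, the characters of $M/M'$ are exactly the $\tau$-fixed characters of $T$.

Since $M\cap L=T$, the groups $M\cap P^\pm$ are Borel subgroups of $M$. The torus $T\cap M'$ is the product of the diagonal tori in the Weil restrictions of $SL_2$ attached to the orbits of simple roots. Its $K$-points are therefore elementary, and (F1) gives
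$$M'(K)\subset E(K).\tag{2}$$

Define a set $\Psi$ of roots of $L$, and a $\tau$-fixed character $\chi_\gamma$ for each $\gamma\in\Psi$, as follows.

- For $\mathsf E_{8,2}^{78}$, let $\Psi$ be the set of $\tau$-fixed roots, and put $\chi_\gamma=\gamma$. These roots form a second system $\mathsf D_4$, spanning the fixed space of $\tau$.
- For ${}^2\mathsf E_{6,2}^{16''}$, let $\Psi$ be the set of all roots of $L$, and put $\chi_\gamma=\gamma+\tau\gamma$.

In a simply laced root system with Coxeter number $h$, one has $\sum_{\gamma>0}\langle\chi,\gamma^\vee\rangle\gamma=h\chi$ for all $\chi$ in the span of the roots. The Coxeter numbers of $\mathsf D_4$ and $\mathsf A_2$ are 6 and 3. So in both cases
$$\sum_{\gamma\in\Psi/\pm}\langle\chi,\gamma^\vee\rangle\chi_\gamma=6\chi\qquad\text{whenever }\tau\chi=\chi.\tag{3}$$

Regard $\Psi$ as a finite étale $K$-scheme $\operatorname{Spec}K'$, with the free involution $\gamma\mapsto-\gamma$. The function $\gamma\mapsto\chi_\gamma(n)$ is a unit of $K'$ that is inverted by this involution. By Hilbert's Theorem 90 for semilocal rings, $\chi_\gamma(n)=x(\gamma)/x(-\gamma)$ for some $x\in K'^\times$. By Lemma 3, the element
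$$z=\prod_{\gamma\in\Psi}\gamma^\vee(x(\gamma))=\prod_{\gamma\in\Psi/\pm}\gamma^\vee(\chi_\gamma(n))$$
lies in $E(K)$. By (3), $\chi(z)=\chi(n)^6$ for every character $\chi$ of $M/M'$. Hence $n^6z^{-1}\in M'(K)$, and (2) gives $n^6\in E(K)$. This proves (B). ∎
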